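\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,xcolor,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Ribbon positive specializations and the minimal\\ two-correlation of one-dependent processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1988 de Valk found the least probability of two adjacent ones in a binary
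two-block factor of density $\alpha$. Gandolfi, Keane, and de Valk posed the same
problem for stationary one-dependent processes, and left open whether the answer
is the same. We prove that the two minima agree if and only if
$\alpha\notin(\frac13,\frac23)$. This follows from a perturbation theorem for
specializations of symmetric functions: apart from rational functions of low
degree, the specializations in the Edrei--Thoma theorem are interior points among
those that are positive on ribbons. As applications, we construct one-dependent
processes with bounded runs and density above $\frac12$, and two-dependent
independent sets in $\ZZ$ with density above $\frac13$.
\end{abstract}

\section{Introduction}

This note concerns an extremal problem for one-dependent processes whose solution
for two-block factors has long been known. We find all densities at which the two
classes give the same answer, using positive specializations of symmetric
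functions. We first describe the problem, then our method, and then some
consequences.

\subsection{Two-correlations}

By a \defn{process} we mean a stationary random sequence $X=(X_i)_{i\in\ZZ}$ with
values in $\{0,1\}$. For a binary word $w$ of length $n$, write
$[w]=\PP(X_1\cdots X_n=w)$. The numbers $[1]$ and $[11]$ are the \defn{density}
and the \defn{two-correlation} of $X$. The process is \defn{$k$-dependent} if
$(X_i)_{i<0}$ is independent of $(X_i)_{i\geq k}$. It is an \defn{$r$-block factor}
if it has the law of $f(U_i,\dots,U_{i+r-1})$ for a measurable function $f$ and an
i.i.d.\ sequence $(U_i)$.

Two-block factors are one-dependent. Aaronson, Gilat, Keane, and de Valk
\cite{AGKV} showed that the converse fails, and Holroyd and Liggett \cite{HL}
later found one-dependent colorings that are not block factors at all.

Let $m(\alpha)$ be the infimum of $[11]$ over one-dependent processes of density
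$\alpha$. Let $\mu(\alpha)\geq m(\alpha)$ be the infimum over two-block factors.
Exchanging $0$ and $1$ shows that
\begin{equation}\label{flip-eq}
m(1-\alpha)=m(\alpha)+1-2\alpha
\qquad\text{and}\qquad
\mu(1-\alpha)=\mu(\alpha)+1-2\alpha,
\end{equation}
so it is enough to consider $\alpha\leq\frac12$. The second function is known.

\begin{theorem}[de Valk \cite{V88}]\label{valk-thm}
One has $\mu(\frac12)=\frac16$. If $0\leq\alpha<\frac12$ then
\[
\mu(\alpha)=\frac{k(k-1)}{6(k+1)^2}(1-2\theta)(1+\theta)^2
\quad\text{where}\quad
k=\left\lfloor \tfrac{1}{1-2\alpha}\right\rfloor
\quad\text{and}\quad
\theta=\sqrt{1-\tfrac{2\alpha(k+1)}{k}}.
\]
\end{theorem}

These values are attained by the process with $X_i=1$ exactly when $U_i<U_{i+1}$.
For $\alpha=\frac12$ one takes $U_i$ uniform on $[0,1]$. Otherwise $U_i$ takes $k$
values with probability $\frac{1+\theta}{k+1}$ each, and one more value with
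probability $\frac{1-k\theta}{k+1}$.

Gandolfi, Keane, and de Valk \cite{GKV} proved that the \emph{largest}
two-correlation at a given density is the same for the two classes. For the
smallest they obtained partial results, and the question of whether $m=\mu$ was
left open; see also \cite{V94}. We know of no later progress on it. Our first
theorem gives the answer at every density.

\begin{theorem}\label{main-thm}
We have $m(\alpha)=\mu(\alpha)$ if and only if $\alpha\notin(\frac13,\frac23)$.
More precisely:
\begin{enumerate}
\item[(a)] If $0\leq\alpha\leq\frac13$ then $m(\alpha)=\mu(\alpha)$.
\item[(b)] If $\frac13<\alpha\leq\frac12$ then $\alpha^3\leq m(\alpha)<\mu(\alpha)$.
\item[(c)] If $\frac13<\alpha\leq\frac13+\frac1{288}$ then
$m(\alpha)\leq\alpha^3+6(\alpha-\frac13)^{3/2}$.
\end{enumerate}
\end{theorem}

The new content lies in the upper bounds. The lower bounds may overlap with the
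partial results in \cite{GKV}, and we prove them for completeness. The theorem
shows that $m$ is differentiable at $\frac13$, where $\mu$ has a corner. It does
not give the exact value of $m$ on $(\frac13,\frac23)$, which remains unknown.

\subsection{Positive specializations}

Let $\Sym$ be the real algebra of symmetric functions, with the usual elements
$e_n$, $h_n$, $p_n$, and $s_\lambda$. A \defn{specialization} is an algebra
morphism $\rho:\Sym\to\RR$. It is \defn{normalized} if $\rho(p_1)=1$ and
\defn{Schur positive} if $\rho(s_\lambda)\geq0$ for all $\lambda$.

\begin{theorem}[Edrei--Thoma \cite{Edrei,Thoma}]\label{et-thm}
A specialization $\rho$ is Schur positive if and only if
\[
\sum_{n\geq0}\rho(e_n)z^n=e^{\gamma z}\prod_{i\geq1}\frac{1+a_iz}{1-b_iz}
\]
for some $\gamma\geq0$ and summable sequences $a=(a_1\geq a_2\geq\dots\geq0)$ and
$b=(b_1\geq b_2\geq\dots\geq0)$. These parameters are determined by $\rho$.
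\end{theorem}

One-dependent processes correspond to normalized specializations with a weaker
property, namely, nonnegativity on the skew Schur functions of ribbon shape. Under
this correspondence $[1^n]=\rho(e_{n+1})$. For $d\geq2$, define the
\defn{run vector} of a process to be $([1],[11],\dots,[1^{d-1}])$, and let
$\cR_d\subset\RR^{d-1}$ be the set of run vectors of one-dependent processes. The
minimizers in Theorem~\ref{valk-thm} are all Schur positive. The following result
shows that such processes can rarely solve an extremal problem in the larger class.

\begin{theorem}\label{interior-thm}
Let $d\geq2$ and let $\rho$ be a normalized Schur positive specialization. If
$\gamma>0$ or $a_{d+1}>0$ or $b_{d+1}>0$, then $(\rho(e_2),\dots,\rho(e_d))$ is an
interior point of $\cR_d$.
\end{theorem}

The index $d+1$ cannot be lowered in general. For example, when $d=3$ the sequence
$a=(\frac13,\frac13,\frac13)$ gives a boundary point by Theorem~\ref{main-thm}(a).

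Two auxiliary steps are adapted from Marberg's work \cite{Marberg} on $K$-theoretic Schur
$P$- and $Q$-functions. There, a new positivity problem is carried to a solved one
by Hopf algebra operations that preserve positivity. The known factorization into
unions is then applied, and invariance under an involution identifies the
specializations that come from a doubling map $\Theta$. We use these operations in
the same way for ribbons. They reduce Theorem~\ref{interior-thm} to two basic
cases, and they give a version for symmetric processes
(Theorem~\ref{symmetric-thm}). The basic cases need our main ingredient, which is
a positivity criterion for products of signed kernels.

\subsection{Applications to runs and independent sets}

A two-block factor with $[1^k]=0$ has density at most $\frac{k-1}{2k}$. For $k=2$
this bound holds for all one-dependent processes. In Section~\ref{app-sect} we show
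that it fails for every $k\geq3$, and that for large $k$ the density can even exceed
$\frac12$. We also construct a two-dependent process with no adjacent ones and
density greater than $\frac13$, which no three-block factor can achieve.

\section{Preliminaries}

This section reviews the dictionary between processes and specializations, along
with the operations that respect it. Our reference for symmetric functions is
\cite{Macdonald}.

\subsection{Ribbons}

For a binary word $w=w_1\cdots w_n$, the \defn{ribbon function} $r_w$ is the sum of
$x_{i_0}x_{i_1}\cdots x_{i_n}$ over all sequences of positive integers with
$i_{j-1}<i_j$ when $w_j=1$ and $i_{j-1}\geq i_j$ when $w_j=0$. This is a skew Schur
function. We have $r_{1^n}=e_{n+1}$ and $r_{0^n}=h_{n+1}$, and the empty word gives
$p_1$. It is immediate from the definition that
\begin{equation}\label{product-eq}
r_ur_v=r_{u0v}+r_{u1v}.
\end{equation}
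A specialization is \defn{ribbon positive} if $\rho(r_w)\geq0$ for all $w$. Since
skew Schur functions are nonnegative combinations of Schur functions, every Schur
positive specialization is ribbon positive.

The next statement is a form of the algebraic description of one-dependent
processes in \cite{AGKV}. Its link with symmetric functions is explained in
\cite{BDF}.

\begin{lemma}\label{dictionary-lem}
Suppose $F$ is a real function on binary words with $F(u)F(v)=F(u0v)+F(u1v)$ for all
$u$ and $v$. Then there is a unique specialization with $\rho(r_w)=F(w)$ for all
$w$. Consequently, the formula $\rho(r_w)=[w]$ gives a bijection between normalized
ribbon positive specializations and laws of one-dependent processes.
\end{lemma}

\begin{proof}
The $e_n$ generate $\Sym$ freely, so we may define $\rho$ by
$\rho(e_{n+1})=F(1^n)$. Then $\rho(r_w)=F(w)$ by \eqref{product-eq} and induction
on the number of zeros in $w$.

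Now suppose $F\geq0$ takes the value $1$ on the empty word. The product identity
with $u$ or $v$ empty is Kolmogorov's consistency condition for a stationary
process. The remaining cases of the identity say that this process is
one-dependent.
\end{proof}

Let $\omega$ be the involution of $\Sym$ exchanging $e_n$ and $h_n$. The same
induction shows that $\omega(r_w)=r_{\overline w}$, where $\overline w$ is obtained
by exchanging $0$ and $1$. Thus $\rho\circ\omega$ is ribbon positive whenever
$\rho$ is.

\subsection{Unions and doubling}

Let $\Delta$ be the coproduct of $\Sym$. The \defn{union} of two specializations is
$\rho\sqcup\sigma=(\rho\otimes\sigma)\circ\Delta$. This operation adds the values on
each $p_n$ and multiplies the series $\sum_n\rho(e_n)z^n$. Define $\phi_a$ to be
evaluation at a sequence $a$, and define $\pi_\gamma$ by
$\pi_\gamma(e_n)=\gamma^n/n!$. The specialization in Theorem~\ref{et-thm} is then
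\begin{equation}\label{factor-eq}
\rho=\phi_a\sqcup(\phi_b\circ\omega)\sqcup\pi_\gamma.
\end{equation}
The minimizers described after Theorem~\ref{valk-thm} correspond to $\pi_1$ and to
maps of the form $\phi_a$.

\begin{lemma}\label{union-lem}
The union of two ribbon positive specializations is ribbon positive.
\end{lemma}

\begin{proof}
To compute $\Delta(r_w)$, evaluate $r_w$ on the ordered alphabet
$x_1<x_2<\dots<y_1<y_2<\cdots$. Group the terms according to which of the positions
$0,1,\dots,n$ carry an $x$-variable. Each nonempty group sums to a product of ribbon
functions in the $x$-variables times a product of ribbon functions in the
$y$-variables.
\end{proof}

The \defn{doubling map} $\Theta:\Sym\to\Sym$ is the algebra morphism with
$\Theta(p_n)=2p_n$ for odd $n$ and $\Theta(p_n)=0$ for even $n$. It is the classical
case of the map used in \cite{Marberg}; see also \cite{Stembridge}. As
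$\omega(p_n)=(-1)^{n-1}p_n$, we have
\begin{equation}\label{theta-eq}
\Theta\circ\omega=\Theta
\qquad\text{and}\qquad
\rho\circ\Theta=\rho\sqcup(\rho\circ\omega).
\end{equation}
In particular, composition with $\Theta$ preserves ribbon positivity.

For $s>0$, let $\cP_d(s)$ be the set of vectors $(\rho(p_2),\dots,\rho(p_d))$ for
ribbon positive $\rho$ with $\rho(p_1)=s$. We record four properties of these sets.
\begin{enumerate}
\item[(P1)] Newton's identities give a homeomorphism of $\RR^{d-1}$ taking $\cR_d$
to $\cP_d(1)$.
\item[(P2)] Multiplying the $p_n$-coordinate by $s^n$ for each $n$ takes $\cP_d(1)$
to $\cP_d(s)$, as each $r_w$ is homogeneous.
\item[(P3)] Multiplying the $p_n$-coordinate by $(-1)^{n-1}$ for each $n$ preserves
$\cP_d(s)$.
\item[(P4)] If $\sigma$ is ribbon positive, then translation by
$(\sigma(p_2),\dots,\sigma(p_d))$ takes $\cP_d(s)$ into $\cP_d(s+\sigma(p_1))$, by
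Lemma~\ref{union-lem}.
\end{enumerate}

\section{Ribbon positive specializations}

We prove the lower bounds first. The following three subsections construct new
processes and establish Theorems~\ref{interior-thm} and \ref{main-thm}. The last two
treat symmetric processes and applications.

\subsection{Lower bounds}

The next lemma is in the spirit of the relation between the local lemma and zeros
of independence polynomials \cite{ScottSokal,Shearer}.

\begin{lemma}\label{root-lem}
For any one-dependent process, the polynomial $F(t)=t^3-t^2+[1]\,t-[11]$ has a
positive root $t_1$ such that all of its complex roots satisfy $|t|\leq t_1$.
\end{lemma}

\begin{proof}
Let $\rho$ be the corresponding specialization. Set $H(z)=\sum_n\rho(h_n)z^n$ and
$C(z)=z^3F(1/z)$. By \eqref{product-eq}, the sum
$h_n-e_1h_{n-1}+e_2h_{n-2}-e_3h_{n-3}$ telescopes to $-r_{1110^{n-4}}$ when
$n\geq4$. It vanishes for $1\leq n\leq3$ if we set $h_j=0$ for $j<0$. Therefore
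\[
H(z)C(z)=1-D(z)
\]
for a power series $D$ with nonnegative coefficients.

Suppose $C$ is positive on an interval $[0,R]$. By P\'olya's theorem on positive
forms \cite[\S2.24]{HLP}, there is an integer $M$ such that $C$ is a nonnegative
combination of the polynomials $z^i(1-z/R)^{M-i}$ with $0\leq i\leq M$. Let
$Q(z)=(1-z/R)^{-M}$. Then $CQ$ has nonnegative coefficients and constant term $1$,
so coefficientwise
\[
H\leq HCQ=(1-D)Q\leq Q.
\]
Thus $H$ and $D$ converge for $|z|<R$. In this disc
$|D(z)|\leq D(|z|)=1-H(|z|)C(|z|)<1$, so $C$ has no zeros there.

Since $C$ is not constant, it follows that $C$ has a positive zero and that its
least positive zero has minimal modulus. We take $t_1$ to be the reciprocal of this
zero.
\end{proof}

\begin{proposition}\label{lower-prop}
If $\alpha\leq\frac13$ then $m(\alpha)\geq\mu(\alpha)$. If $\alpha\geq\frac13$ then
$m(\alpha)\geq\alpha^3$.
\end{proposition}

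\begin{proof}
There is nothing to prove for $\alpha\leq\frac14$, where $\mu(\alpha)=0$. Take a
one-dependent process of density $\alpha$, and let $F$ and $t_1$ be as in
Lemma~\ref{root-lem}.

Suppose $\frac14\leq\alpha\leq\frac13$ and put $\theta=\sqrt{1-3\alpha}$. The larger
root of $F'$ is $c=\frac{1+\theta}{3}$, and $c\leq t_1$ by the Gauss--Lucas theorem.
As $F$ increases on $[c,\infty)$, we get $F(c)\leq0$. This says that
\[
[11]\geq c^2(1-2c)=\tfrac1{27}(1+\theta)^2(1-2\theta)=\mu(\alpha).
\]

Suppose instead that $\alpha\geq\frac13$, so that $F$ increases on $\RR$. The
product of the roots of $F$ is $[11]$, so $[11]\leq t_1^3$. The equation $F(t_1)=0$
now gives $t_1(t_1-\alpha)=t_1^3-[11]\geq0$. Hence $\alpha\leq t_1$ and
$\alpha^3-[11]=F(\alpha)\leq0$.
\end{proof}

\subsection{Signed kernels}\label{kernel-sect}

All functions and kernels in this section are bounded and measurable on $(0,1]$ or
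$(0,1]^2$. We write $\langle f,g\rangle=\int fg$ and identify a kernel $T$ with the
operator $Tf(x)=\int T(x,y)f(y)\,dy$. Its transpose is $T^*$. Norms are supremum
norms, and $\one_J$ is the indicator function of a set $J$.

Divide $(0,1]$ into consecutive half-open intervals $J_1,\dots,J_N$. Let $A(x,y)$ be
$1$ if the interval containing $x$ is strictly to the left of the one containing
$y$, and $0$ otherwise. Put $B(x,y)=1-A(x,y)$. Given a kernel $\kappa$ with
$|\kappa|\leq\frac12A$, define
\[
T_1=A-\kappa\qquad\text{and}\qquad T_0=B+\kappa.
\]
Then $(T_0+T_1)f=\langle1,f\rangle1$. By Lemma~\ref{dictionary-lem}, there is
therefore a normalized specialization $\rho_\kappa$ with
\[
\rho_\kappa(r_w)=\langle1,T_{w_1}\cdots T_{w_n}1\rangle.
\]
As $T_1$ vanishes wherever $A$ does, we have $T_1^N=0$ and so
$\rho_\kappa(r_{1^N})=0$.

The kernel $T_1$ is nonnegative, but $T_0$ is negative wherever $\kappa$ is. The
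following criterion allows this. Like the constructions in \cite{AGKV}, it rests on
finding an invariant region.

\begin{lemma}\label{cone-lem}
Let $\psi$ be a function and set $\psi_j=(T_0^*)^j\psi$. Suppose there are numbers
$\delta>0$ and $0<s<1$ and an integer $n\geq0$ with these properties:
\begin{enumerate}
\item[(a)] For each $x$, either $T_0(x,\cdot)\geq0$ or $T_0(x,\cdot)\geq\delta\psi$.
\item[(b)] For $0\leq j\leq n$, we have $\psi_j\geq-2$ everywhere and
$\psi_j\geq18/s$ on $(0,s]$.
\item[(c)] We have $\psi_n\geq0$ everywhere.
\end{enumerate}
Then $\rho_\kappa$ is ribbon positive.
\end{lemma}

\begin{proof}
Let $\cK$ be the set of functions $f\geq0$ with $\langle\psi_j,f\rangle\geq0$ for
$0\leq j\leq n$. It suffices to show that $\cK$ contains $1$ and is preserved by
$T_0$ and $T_1$.

Call $h\geq0$ \defn{almost decreasing} if $h(x')\leq3h(x)$ whenever $x\leq x'$.
Every such function is in $\cK$, since (b) gives
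\[
\langle\psi_j,h\rangle\geq s\cdot\frac{18}{s}\cdot\frac{h(s)}3-2\cdot3h(s)=0.
\]
In particular $1\in\cK$. If $f\geq0$, then $Af$ is weakly decreasing and
$\frac12Af\leq T_1f\leq\frac32Af$. Thus $T_1f$ is almost decreasing and belongs to
$\cK$.

Finally, let $f\in\cK$. Then $T_0f\geq0$ by (a). For $j<n$ we have
$\langle\psi_j,T_0f\rangle=\langle\psi_{j+1},f\rangle\geq0$, while
$\langle\psi_n,T_0f\rangle\geq0$ by (c). Hence $T_0f\in\cK$.
\end{proof}

In both applications below, $\kappa$ is the sum of a part with arbitrary sign and a
much smaller positive part joining the bottom of the interval to the top. The
positive part barely affects short words, but it dominates on long runs of zeros.

\subsection{Interior points}

We start with evaluation at finitely many positive numbers.

\begin{proposition}\label{finite-prop}
Let $d\geq2$ and $N=d+1$. Suppose $a=(a_1,\dots,a_N)$ is a list of positive numbers
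with sum $1$. Then every vector sufficiently close to $(e_2(a),\dots,e_d(a))$ is the
run vector of a one-dependent process with $[1^N]=0$.
\end{proposition}

\begin{proof}
Reorder the list so that $a_N$ is its largest entry, and let $J_i$ have length
$a_i$. For $c=(c_2,\dots,c_{N-1})\in[-1,1]^{d-1}$ and small $\eta,\delta>0$, define
\[
\kappa(x,y)=\delta\,\one_{J_1}(x)
\Bigl(\eta\,\one_{J_N}(y)+\sum_{j=2}^{N-1}c_j\one_{J_j}(y)\Bigr).
\]
Summing over strictly increasing sequences of intervals gives
\begin{equation}\label{finite-eq}
\sum_{k\geq0}\rho_\kappa(e_k)z^k=\prod_{i=1}^N(1+a_iz)
-\delta z^2\bigl(\eta a_1a_N+G_c(z)\bigr)
\end{equation}
where $G_c(z)=\sum_{j=2}^{N-1}c_ja_1a_j\prod_{i>j}(1+a_iz)$.

Let $L(c)\in\RR^{d-1}$ list the coefficients of $1,z,\dots,z^{d-2}$ in $G_c$. The
polynomial $G_c$ has degree at most $d-1$ and is divisible by $1+a_Nz$, so $L(c)=0$
forces $G_c=0$. Its summands have distinct degrees, so then $c=0$. Thus the linear
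map $L$ is invertible. Fix $\eta\in(0,1]$ such that
$L([-1,1]^{d-1})\supseteq[-2\eta,2\eta]^{d-1}$. By \eqref{finite-eq}, as $c$ varies
the vector $(\rho_\kappa(e_2),\dots,\rho_\kappa(e_d))$ takes every value within
distance $\delta\eta$ of $(e_2(a),\dots,e_d(a))$. It remains to find $\delta>0$ that
makes $\rho_\kappa$ ribbon positive for all $c$.

Let $\varphi=\eta\one_{J_N}-\one_{J_2\cup\dots\cup J_{N-1}}$, and write $\varphi_j$
for its value on $J_j$. For $n\geq1$, the value of $(B^*)^n\varphi$ on $J_i$ is
\[
\sum_{j\geq i}\varphi_j\,a_j\,h_{n-1}(a_i,a_{i+1},\dots,a_j).
\]
Suppose $a_N$ occurs $r$ times in $a_i,\dots,a_N$. As $n\to\infty$, the term with
$j=N$ is asymptotic to a positive multiple of $n^{r-1}a_N^n$, and the other terms are
$o(n^{r-1}a_N^n)$. We may therefore fix $n$ such that $(B^*)^n\varphi>0$ everywhere.

Put $K=(2+18/a_1)a_1^{-n}$ and $\psi=K\one_{J_1}+\varphi$. We check the hypotheses of
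Lemma~\ref{cone-lem} with $s=a_1$. If $x\notin J_1$ then $T_0(x,\cdot)\geq0$. If
$x\in J_1$ then $T_0(x,\cdot)\geq\one_{J_1}+\delta\varphi\geq\delta\psi$, provided
that $\delta K\leq1$. This gives (a).

As $\delta\to0$, each $\psi_j$ with $j\leq n$ converges in norm, uniformly in $c$, to
\[
(B^*)^j\psi=Ka_1^j\one_{J_1}+(B^*)^j\varphi.
\]
The last term has norm at most $1$ and is bounded below by a positive constant when
$j=n$. Hence (b) and (c) hold for all small $\delta$.
\end{proof}

The second basic case is $\pi_1$, which corresponds to the ascents of i.i.d.\ uniform
variables.

\begin{proposition}\label{plancherel-prop}
For each $d\geq2$ there is an integer $N$ such that every vector sufficiently close
to $(\frac1{2!},\frac1{3!},\dots,\frac1{d!})$ is the run vector of a one-dependent
process with $[1^N]=0$.
\end{proposition}

\begin{proof}
Let $N$ be a multiple of $4$ and let each $J_i$ have length $1/N$. Write
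$I_i=(\frac{i-1}4,\frac i4]$. For a polynomial $g$ of degree at most $d-2$ with
$|g|\leq1$ on $I_3$, and for small $\eta,\delta>0$, define
\[
\kappa(x,y)=\delta\bigl(\one_{I_2}(x)\,\one_{I_3}(y)\,g(y)
+\eta\,\one_{I_1\cup I_2}(x)\,\one_{I_4}(y)\bigr).
\]
This kernel is supported where $x\leq\frac12<y$, so $\kappa A^j\kappa=0$ for all
$j\geq0$. Expanding $(A-\kappa)^{k-1}$ therefore gives
\begin{equation}\label{linear-eq}
\rho_\kappa(e_k)=\tbinom Nk N^{-k}-\delta\bigl(L^N_k(g)+\eta M^N_k\bigr)
\end{equation}
for $k\geq2$, where
\[
L^N_k(g)=\sum_{i+j=k-2}\int_{I_2}(A^*)^i1\int_{I_3}g\cdot A^j1
\qquad\text{and}\qquad
M^N_k=\sum_{i+j=k-2}\int_{I_1\cup I_2}(A^*)^i1\int_{I_4}A^j1.
\]
The functions $(A^*)^i1$ and $A^j1$ are nonnegative. They are bounded above by
$x^i/i!$ and $(1-y)^j/j!$, and converge uniformly to these as $N\to\infty$. In
particular $0\leq M_k^N\leq1$, and the linear map $L^N=(L_2^N,\dots,L_d^N)$ has a
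limit $L$.

If $L(g)=0$, then by induction $g$ is orthogonal on $I_3$ to $(1-y)^j$ for
$0\leq j\leq d-2$, so $g=0$. Thus $L$ is invertible. We may therefore fix
$\eta\in(0,1]$ such that, for all large $N$, the image under $L^N$ of the allowed
polynomials contains $[-3\eta,3\eta]^{d-1}$.

We claim that $\rho_\kappa$ is ribbon positive for all allowed $g$ once $\delta$ is
small and $N$ is large. Define $Sf(y)=\int_y^1f(x)\,dx$, so that
$\|T_0^*-S\|\leq\delta+1/N$. Let $\varphi=\eta\one_{I_4}-\one_{I_3}$ and fix $n\geq1$
with $2(\frac34)^n<\eta$. For $y\leq\frac34$ we have
\begin{equation}\label{dominate-eq}
S^n\varphi(y)\geq\frac{\eta(1-y)^n-2(\frac34-y)^n}{n!}
\geq\frac{\eta-2(\frac34)^n}{4^n\,n!}>0.
\end{equation}
Put $K=146\cdot8^n\,n!$ and $\psi=K\one_{I_1}+\varphi$. We check the hypotheses of
Lemma~\ref{cone-lem} with $s=\frac18$.

If $x\notin I_2$ then $T_0(x,\cdot)\geq0$. If $x\in I_2$ then
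$T_0(x,\cdot)\geq\one_{I_1}+\delta\varphi\geq\delta\psi$, provided that
$\delta K\leq1$. This gives (a).

As $\delta\to0$ and $N\to\infty$, each $\psi_j$ with $j\leq n$ converges in norm,
uniformly in $g$, to $KS^j\one_{I_1}+S^j\varphi$. The first term is nonnegative and
is at least $146$ on $(0,\frac18]$. The second has norm at most $1$. Hence (b) holds
for small $\delta$ and large $N$. By \eqref{dominate-eq} we also have $\psi_n\geq0$ on
$(0,\frac34]$. For $y\in I_4$ and $j<n$,
\[
\psi_{j+1}(y)=B^*\psi_j(y)+\delta\eta\int_0^{1/2}\psi_j.
\]
The integral is positive by (b), and $B^*\psi_j(y)$ is an integral of $\psi_j$ over
part of $I_4$. By induction $\psi_n\geq0$ on $I_4$. This gives (c) and proves the
claim.

Now fix such a $\delta$, and take $N$ large enough that also
$|\binom NkN^{-k}-\frac1{k!}|\leq\delta\eta$ for $2\leq k\leq d$. By
\eqref{linear-eq}, every vector within distance $\delta\eta$ of
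$(\frac1{2!},\dots,\frac1{d!})$ is attained for some allowed $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{interior-thm}]
By \eqref{factor-eq} and our hypothesis, we can write $\rho=\tau\sqcup\sigma$, where
$\sigma$ is Schur positive and $\tau$ is one of
\[
\pi_\gamma\text{ with }\gamma>0,\qquad
\phi_{(a_1,\dots,a_{d+1})}\text{ with }a_{d+1}>0,\qquad
\phi_{(b_1,\dots,b_{d+1})}\circ\omega\text{ with }b_{d+1}>0.
\]
Propositions~\ref{finite-prop} and \ref{plancherel-prop}, together with (P1)--(P3),
show that $(\tau(p_2),\dots,\tau(p_d))$ is interior to $\cP_d(\tau(p_1))$. By (P4),
the vector $(\rho(p_2),\dots,\rho(p_d))$ is interior to $\cP_d(1)$. The result follows
by (P1).
\end{proof}

\subsection{Minimal two-correlations}

Just above density $\frac13$ there is an explicit version of
Proposition~\ref{finite-prop}. The resulting processes have $[111]=0$, so they lie in
the two-parameter family considered in \cite{AGKV}.

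\begin{proposition}\label{explicit-prop}
For each real $k\geq2$ there is a one-dependent process with
\[
[1]=\frac13+\frac{k-1}{36k^3},\qquad
[11]=\frac1{27}+\frac1{108k^2},\qquad\text{and}\qquad[111]=0.
\]
\end{proposition}

\begin{proof}
Put $u=\frac1{4k^2}$ and $v=\frac1{4k^3}$, and consider the matrices
\[
T_0=\begin{pmatrix}1&-u&v\\1&1&0\\1&1&1\end{pmatrix}
\qquad\text{and}\qquad
T_1=\begin{pmatrix}0&1+u&1-v\\0&0&1\\0&0&0\end{pmatrix}.
\]
Let $\one=(1,1,1)^\top$, so that $T_0+T_1=\one\one^\top$. The numbers
$[w]=3^{-n-1}\one^\top T_{w_1}\cdots T_{w_n}\one$ satisfy the identity in
Lemma~\ref{dictionary-lem} and have the stated values. To see that they are
nonnegative, let $\ell(f)=2k^2f_1-kf_2+f_3$ for $f\in\RR^3$. Direct computation gives
\begin{align*}
(T_0f)_1&=(1-\tfrac1{2k})f_1+v\,\ell(f),\\
\ell(T_0f)&=(1-\tfrac1{2k})\ell(f)+f_1+\tfrac1kf_3,\\
\ell(T_1f)&=2k^2(1+u)f_2+k\bigl(2k(1-v)-1\bigr)f_3.
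\end{align*}
Thus both matrices preserve the set of vectors $f\geq0$ with $\ell(f)\geq0$, and this
set contains $\one$.
\end{proof}

\begin{example}
Taking $k=3$ gives $[1]=\frac{163}{486}$ and $[11]=\frac{37}{972}<0.0381$. By
Theorem~\ref{valk-thm}, every two-block factor of this density has $[11]>0.0384$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Part (a) and the lower bound in (b) follow from Proposition~\ref{lower-prop}.

Suppose $\frac13<\alpha\leq\frac12$. If $\alpha=\frac12$, then the minimizer described
after Theorem~\ref{valk-thm} is $\pi_1$. Otherwise it is $\phi_a$ for a sequence with
$a_4>0$, because either $k\geq4$, or $k=3$ and $\theta<\frac13$. In both cases
Theorem~\ref{interior-thm} shows that $(\alpha,\mu(\alpha))$ is interior to $\cR_3$.
Hence $m(\alpha)<\mu(\alpha)$. Together with \eqref{flip-eq}, this proves (b) and the
first assertion of the theorem.

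For (c), choose $k\geq2$ with $\alpha-\frac13=\frac{k-1}{36k^3}$, and note that then
$\alpha-\frac13\geq\frac1{72k^2}$. Proposition~\ref{explicit-prop} and the convexity of
$\alpha^3$ give
\[
m(\alpha)\leq\tfrac1{27}+\tfrac13(\alpha-\tfrac13)+\tfrac1{108k^3}
\leq\alpha^3+\tfrac{72^{3/2}}{108}(\alpha-\tfrac13)^{3/2}.
\]
The constant on the right is less than $6$.
\end{proof}

\subsection{Symmetric processes}

Call a process \defn{symmetric} if its law is unchanged by exchanging $0$ and $1$. For
a one-dependent process this means that $\rho\circ\omega=\rho$, so that $\rho(p_n)=0$
for even $n$. Nazarov's shifted form of the Edrei--Thoma theorem \cite{Nazarov} forces
the odd power sums to be nonnegative under any specialization that is positive on
Schur $P$-functions. Ribbon positivity imposes no such restriction, as the case
$\rho=\pi_1$ of the next result shows.

\begin{theorem}\label{symmetric-thm}
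Let $\rho$ be as in Theorem~\ref{interior-thm}, and assume $\rho\circ\omega=\rho$.
Suppose that for each odd $n$ with $3\leq n\leq d$ we are given a number $t_n$
sufficiently close to $\rho(p_n)$. Then there is a symmetric one-dependent process
whose specialization sends $p_n\mapsto t_n$ for these $n$.
\end{theorem}

\begin{proof}
Composition with $\omega$ exchanges the parameters $a$ and $b$, so uniqueness in
Theorem~\ref{et-thm} gives $a=b$. By \eqref{theta-eq}, it follows that
$\rho=\sigma\circ\Theta$ for $\sigma=\phi_a\sqcup\pi_{\gamma/2}$.

After rescaling, $\sigma$ satisfies the hypothesis of Theorem~\ref{interior-thm}. Hence
there is a ribbon positive $\sigma'$ with $\sigma'(p_1)=\frac12$ and
$\sigma'(p_n)=\frac12t_n$ for the given $n$. The specialization $\sigma'\circ\Theta$ is
normalized, ribbon positive, and invariant under $\omega$, and it has the required
values.
\end{proof}

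\begin{corollary}\label{symmetric-cor}
There is a symmetric one-dependent process with $[00]=[11]<\frac16$.
\end{corollary}

\begin{proof}
Take $\rho=\pi_1$ and $t_3<0$, and use $e_3=\frac16(p_1^3-3p_1p_2+2p_3)$.
\end{proof}

\subsection{Runs and independent sets}\label{app-sect}

We close with the two applications from the introduction. In each statement the bound
for block factors is standard, and we include its short proof for comparison.

\begin{corollary}
A two-block factor with $[1^k]=0$ has density at most $\frac{k-1}{2k}$. For every
$k\geq3$, some one-dependent process with $[1^k]=0$ has larger density. For all large
$k$, some such process has density greater than $\frac12$.
\end{corollary}

\begin{proof}
Given a two-block factor with $[1^k]=0$, let $\lambda(u)$ be the largest $j\geq0$ with
$\PP(X_1\cdots X_j=1^j\mid U_1=u)>0$. Almost surely $\lambda(U_1)<k$, and $X_1=1$
implies $\lambda(U_1)>\lambda(U_2)$. As $\lambda$ takes at most $k$ values, the
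density is at most $\frac12(1-\frac1k)$.

The second claim is Proposition~\ref{finite-prop} for $a=(\frac1k,\dots,\frac1k)$, since
$e_2(a)=\frac{k-1}{2k}$. The third is Proposition~\ref{plancherel-prop} with $d=2$.
\end{proof}

A process with $[11]=0$ is the indicator function of a random independent set in $\ZZ$.
For one-dependent processes the density of such a set is at most $\frac14$, by
Proposition~\ref{lower-prop}, and a two-block factor attains this bound. At the next
range of dependence, block factors are no longer optimal.

\begin{corollary}
A three-block factor with $[11]=0$ has density at most $\frac13$. There is a
two-dependent process with $[11]=0$ and density greater than $\frac13$.
\end{corollary}

\begin{proof}
Suppose $Z_i=f(U_i,U_{i+1},U_{i+2})$ has no adjacent ones. Let $g(y,z)$ be $1$ if
$\PP(f(U_0,y,z)=1)>0$, and $0$ otherwise. Almost surely, $Z_1=1$ implies that
$g(U_1,U_2)=0$ and $g(U_2,U_3)=1$. This last event and its two images under cyclic
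permutations of $(U_1,U_2,U_3)$ are disjoint and equally likely. Hence
$\PP(Z_1=1)\leq\frac13$.

For the second claim, take $X$ from Corollary~\ref{symmetric-cor} and set
$Z_i=X_i(1-X_{i+1})$. This process is two-dependent and has no adjacent ones. Its
density is $\frac12-\PP(X_1=X_2=1)>\frac13$.
\end{proof}

\end{document}
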